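# Borel summation of weak-noise expansions in uniformly hyperbolic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** When Gaussian noise of strength $\varepsilon$ is added to a chaotic system, its resonances and stationary averages acquire formal power series in $\varepsilon$. Computations dating from the late 1990s suggest that these series diverge factorially, and raise the question of whether Borel summation recovers the noisy quantities. We prove that it does for every real-analytic expanding map, and for analytic hyperbolic maps of tori satisfying a constant cone condition. For every analytic Anosov flow and every analytic repeller we prove Gevrey-1 bounds on the series and their remainders. In particular, viscosities between $\varepsilon$ and $2\varepsilon$ determine a simple Pollicott–Ruelle resonance to within $O(e^{-c/\varepsilon})$.

These results are sharp in two respects. For toral maps whose SRB measure does not have an entire density, the series typically diverge factorially. For geodesic flows on hyperbolic surfaces we find a diffusion coefficient in closed form and show that its series is not Borel summable.

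## 1. Introduction

Uniformly hyperbolic systems are the basic models of chaos, and their statistical properties are stable under small random perturbations. Noise is present in experiments. It is also added deliberately in computations, because it turns resonances into ordinary eigenvalues on $L^2$. The simplest example is an expanding circle map $f$ perturbed to $x_{n+1}=f(x_n)+\sqrt{2\varepsilon}\,\xi_n$, with independent standard Gaussians $\xi_n$.

Densities evolve under the noisy transfer operator
$$
\mathcal L_\varepsilon=e^{\varepsilon\Delta}\mathcal L,\qquad (\mathcal Lu)(x)=\sum_{f(y)=x}\frac{w(y)\,u(y)}{|\det Df(y)|}. \tag{1}
$$
Here $w=1$ gives the Markov chain above, and other weights describe absorption or large deviations. A simple eigenvalue of $\mathcal L_\varepsilon$ has a formal expansion $\lambda(\varepsilon)\sim\sum\lambda_n\varepsilon^n$ whose coefficients involve only the deterministic dynamics.

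Cvitanović, Dettmann, Mainieri and Vattay [3, 4] showed how to compute these coefficients from periodic orbits. Numerical and saddle-point calculations for a one-dimensional repeller then indicated that the series diverges [16, 19]. Dettmann [5] Borel summed it numerically, and found close agreement with the true eigenvalue at small noise and a discrepancy at larger noise. This work leaves two mathematical questions: how fast do the coefficients grow, and does the series determine $\lambda(\varepsilon)$?

To our knowledge the existing theorems address neither question. Convergence of the eigenvalues as $\varepsilon\to0$ goes back to [1, 13]. Expansions to every finite order were obtained by Gouëzel and Liverani [9] for Anosov maps. Dyatlov and Zworski [6] proved smoothness up to $\varepsilon=0$ for Anosov flows. For analytic flows, Guedes Bonthonneau and Jézéquel [11] proved a global form of the convergence, as well as analytic dependence on deterministic parameters. None of these results controls the dependence on the order of the expansion.

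We prove that for analytic systems the remainder of order $N$ is at most $C^{N+1}N!\,|\varepsilon|^N$. For expanding maps, and for toral maps with a constant cone condition, this holds on a complex disc tangent to the imaginary axis, so the Borel sum is the true eigenvalue (Theorem 1). For Anosov flows and repellers it holds on every sector of opening less than $\pi$ (Theorem 2). The factor $N!$ cannot be improved (Theorems 3 and 4), and for flows the sector cannot be replaced by a disc (Theorem 4).

As in the summation of the anharmonic oscillator [10], we combine bounds on the formal series with a resolvent estimate that is uniform in complex $\varepsilon$. On tori both follow from the exponential decay of the Fourier matrix of $\mathcal L$ away from a cone. This extends to higher dimensions an entry bound of Wormell [20, Theorem 3], and we use it in Fourier spaces like those of Faure and Roy [7]. For general expanding maps the main observation is that the complex heat operator is almost a contraction in a dynamically adapted Sobolev norm when $|\varepsilon|^2/\operatorname{Re}\varepsilon$ is small. That condition defines exactly the disc in Nevanlinna's theorem. For flows we use the spaces of [11] and Nelson's method of analytic vectors [15].

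Some questions remain open. We do not treat Anosov diffeomorphisms that fail the cone condition. We also do not locate the Borel singularities predicted in [5, 16]: for the repeller studied there, we prove the factorial upper bound but not a matching lower bound.

Section 2 describes the systems and states the theorems. Section 3 derives exponentially accurate approximation schemes, and Section 4 works out the example on hyperbolic surfaces. The remaining proofs are in Section 5, with two lemmas on power series deferred to Appendix A.

## 2. Set-up and main theorems

### 2.1. Systems under consideration

Throughout, "analytic" means real-analytic. Except in class (R), $M$ is a compact connected analytic Riemannian manifold with Laplacian $\Delta\le0$, and integrals are taken against normalised volume. We consider four classes. In the first two, $f$ is an analytic local diffeomorphism of $M$, the weight $w:M\to\mathbb C$ is analytic, and $\mathcal L_\varepsilon$ is given by (1).

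- **(E) Expanding maps.** For some $n_0$ we have $|Df^{n_0}v|>|v|$ for all $v\neq0$. The metric need not be adapted to $f$.

- **(C) Cone maps.** $M=\mathbb R^d/\mathbb Z^d$ is flat, and there is a continuous $G:\mathbb R^d\to\mathbb R$, positively homogeneous of degree one, such that
$$G(Df(x)^T\xi)>G(\xi)\qquad\text{for all }x\text{ and all }\xi\ne0.$$

- **(F) Anosov flows.** $X$ is an analytic Anosov vector field on $M$, and $\mathcal L_\varepsilon=X+\varepsilon\Delta$.

- **(R) Repellers.** $f:\mathbb R^d\to\mathbb R^d$ is analytic and $U$ is a bounded open set. The set $\Lambda=\bigcap_{n\ge0}f^{-n}(\overline U)$ lies in $U$, and $f$ is expanding on $\Lambda$ in the sense of (E). Trajectories are killed on leaving $U$, so $\mathcal L_\varepsilon u=e^{\varepsilon\Delta}f_*(1_Uu)$. Here $\mathcal L$ denotes the deterministic operator in (1) with weight $\chi\in C_c^\infty(U)$, where $\chi=1$ near $\Lambda$ and $\chi$ is supported close to $\Lambda$.

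Class (C) contains all analytic maps that are $C^1$-close to a hyperbolic toral automorphism: take $G(\xi)=|\xi_+|-|\xi_-|$, using adapted norms on the expanding and contracting subspaces of the transpose. It also contains all analytic maps of the 2-torus for which $Df$ has positive entries and determinant one, with $G(\xi)=\operatorname{sgn}(\xi_1\xi_2)|\xi_1\xi_2|^{1/2}$. Class (R) contains the test case of [4], namely $f(x)=20(\frac1{16}-(x-\frac12)^4)$, with $U$ any bounded open interval containing $[0,1]$.

For $\operatorname{Re}\varepsilon>0$ the operator $\mathcal L_\varepsilon$ on $L^2$ is compact, or has compact resolvent in class (F). For test functions $\varphi,\psi$ we put
$$
F_\varepsilon(z)=F_\varepsilon(z;\varphi,\psi)=\int\psi\,(z-\mathcal L_\varepsilon)^{-1}\varphi .
$$
We define $F_0$ in the same way from $\mathcal L$ for large $|z|$, or from $X$ for large $\operatorname{Re}z$. For analytic test functions (smooth compactly supported ones in class (R)), $F_0$ continues meromorphically to $\mathbb C\setminus\{0\}$, or to $\mathbb C$ for flows. Its poles are the *resonances*. The multiplicity of a resonance is the rank of the residue as a bilinear form in $(\varphi,\psi)$.

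### 2.2. Gevrey expansions

We use the discs and sectors
$$
D_R=\{\operatorname{Re}(1/\varepsilon)>1/R\},\qquad S_{\theta,R}=\{0<|\varepsilon|<R,\ |\arg\varepsilon|<\theta\},
$$
so that $D_\infty$ is the right half-plane. For any of these domains $D$, let $\mathcal G(D)$ be the class of holomorphic functions $h$ on $D$, possibly Banach-valued, for which there are coefficients $a_n$ and a constant $C$ with
$$
\Big\|h(\varepsilon)-\sum_{n<N}a_n\varepsilon^n\Big\|\le C^{N+1}N!\,|\varepsilon|^N\qquad(N\ge0,\ \varepsilon\in D). \tag{2}
$$
This implies $\|a_n\|\le C^{n+1}n!$. We say that the series *diverges factorially* if $\limsup(\|a_n\|/n!)^{1/n}>0$.

By the Nevanlinna–Sokal theorem [18], every $h\in\mathcal G(D_R)$ is the Borel sum of its series. This means that $B(t)=\sum a_nt^n/n!$ converges near $0$, continues analytically along $[0,\infty)$, and satisfies
$$
h(\varepsilon)=\frac1\varepsilon\int_0^\infty e^{-t/\varepsilon}B(t)\,dt\qquad(\varepsilon\in D_R). \tag{3}
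$$

### 2.3. Main results

**Theorem 1.** *Let $f$ be in class (E) or (C).*

*(a) Let $\varphi,\psi$ be analytic, and let $Z\subset\mathbb C\setminus\{0\}$ be a compact set containing no resonance. Then $\varepsilon\mapsto F_\varepsilon|_Z\in C(Z)$ lies in $\mathcal G(D_R)$ for some $R>0$.*

*(b) Let $\gamma$ be a sufficiently small circle about a resonance of multiplicity $m$. There is $R>0$ such that for $\varepsilon\in D_R$ the operator $\mathcal L_\varepsilon$ has exactly $m$ eigenvalues $\lambda_j(\varepsilon)$ inside $\gamma$, and the coefficients of $\prod_j(z-\lambda_j(\varepsilon))$ lie in $\mathcal G(D_R)$.*

*(c) In class (C), $\det(1-z\mathcal L_\varepsilon)$ lies in $\mathcal G(D_\infty)$ for every $z\in\mathbb C$.*

Thus the eigenvalue issuing from a simple resonance is the Borel sum of its series. In class (C), formula (3) recovers the determinant, and hence the whole spectrum, at every noise strength $\varepsilon>0$.

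**Theorem 2.** *Let $\theta<\pi/2$. In class (F), parts (a) and (b) of Theorem 1 hold with $S_{\theta,R}$ in place of $D_R$. In class (R), part (b) holds with $S_{\theta,R}$ in place of $D_R$.*

Stationary averages are residues of $F_\varepsilon$, so they satisfy the same bounds.

**Corollary 1.** *Let $w=1$, and let $f$ be an expanding map or an Anosov diffeomorphism in class (C). Let $\mu_\varepsilon$ be the stationary measure. For analytic $A$, the average $\mu_\varepsilon(A)$ extends to a function in $\mathcal G(D_R)$ for some $R$, whose constant term is the SRB average $\mu_0(A)$. For transitive flows in class (F) the same holds on $S_{\theta,R}$.*

The next two theorems show that these bounds are sharp. On the torus, let $\mathcal A_r$ be the Banach space of real functions with a bounded holomorphic extension to $|\operatorname{Im}z|<r$. We fix $r$ so small that $f$ extends to the closed strip.

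**Theorem 3.** *Let $f$ be a map of the flat torus as in Corollary 1, and suppose that $\mu_0$ does not have an entire density. For a residual set of $A\in\mathcal A_r$:*

*(a) the series of $\mu_\varepsilon(A)$ diverges factorially;*

*(b) for almost every small real $t$, so does the series of the eigenvalue near $1$ for the weight $w=e^{tA}$.*

The hypothesis holds in particular when $\mu_0$ is singular. Some hypothesis is needed, since $\mu_\varepsilon$ is independent of $\varepsilon$ when $f$ preserves volume.

**Theorem 4.** *Let $M$ be the unit tangent bundle of a closed oriented hyperbolic surface, with the Sasaki metric, and let $X$ generate the geodesic flow. Let $v$ be a holomorphic one-form, regarded as a function on $M$ and normalised by $\int|v|^2=1$. The diffusion coefficient of $\operatorname{Re}v$ for the process generated by $X+\varepsilon\Delta$ is*
$$
\sigma^2(\varepsilon)=F_\varepsilon(0;v,\bar v)=2\,\frac{I_1(1/(2\varepsilon))}{I_0(1/(2\varepsilon))},
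$$
*where $I_k$ is the modified Bessel function. Its series diverges factorially, and its Borel transform has a singularity on the positive axis. In particular $\sigma^2\notin\mathcal G(D_R)$ for every $R$.*

## 3. Truncation and extrapolation

The bound (2) can be used in two directions. Truncating the series approximates a noisy quantity using deterministic data. Extrapolating approximates a deterministic quantity using noisy data.

**Corollary 2.** *Let $h$ be any of the functions shown above to satisfy (2). Let $N=\lfloor1/(8e^2C\varepsilon)\rfloor$, and for $1\le j\le N$ put*
$$
\varepsilon_j=\Big(1+\frac jN\Big)\varepsilon,\qquad l_j=\prod_{1\le i\le N,\ i\ne j}\frac{N+i}{i-j}.
$$
*For small $\varepsilon>0$,*
$$
\Big|h(\varepsilon)-\sum_{n<N}a_n\varepsilon^n\Big|\le Ce^{-N},\qquad\Big|a_0-\sum_{j=1}^Nl_j\,h(\varepsilon_j)\Big|\le Ce^{-N}.
$$

*Proof.* The first bound follows from (2) and $N!\le N^N$. The $l_j$ are the Lagrange weights for evaluation at $0$, so they are exact on polynomials of degree less than $N$. They satisfy
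$$
\sum_j|l_j|\le\sum_j\frac{(2N)^{N-1}}{(j-1)!\,(N-j)!}=\frac{(4N)^{N-1}}{(N-1)!}\le(4e)^N.
$$
By (2), the second error is therefore at most $C(8eCN\varepsilon)^N\le Ce^{-N}$. ∎

So $n$ digits of a simple resonance of an analytic Anosov flow can be obtained from $O(n)$ elliptic eigenvalue problems with viscosities of order $1/n$, each solved to $O(n)$ digits. If the linear coefficient is nonzero, a single viscosity would have to be exponentially small in $n$ to give the same accuracy.

## 4. An explicit example: hyperbolic surfaces

We derive Theorem 4 using the ladder operators of Guillemin and Kazhdan [12]. A similar reduction is used for kinetic Brownian motion in [14].

The standard frame $X,H,V$ on $M$ satisfies $[V,X]=H$, $[V,H]=-X$ and $[X,H]=-V$, and $\Delta=X^2+H^2+V^2$. Put $\eta_\pm=\frac12(X\mp iH)$, so that $\eta_+^*=-\eta_-$. These operators map $\ker(V-ik)$ to $\ker(V-i(k\pm1))$, and $[\eta_+,\eta_-]=k/2$ on $\ker(V-ik)$. A holomorphic one-form satisfies $Vv=iv$ and $\eta_-v=0$.

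Set $v_0=0$, $v_1=v$ and $v_{k+1}=\frac2k\eta_+v_k$ for $k\ge1$. Induction gives $\eta_-v_k=-\frac k2v_{k-1}$ and $\|v_k\|_{L^2}^2=k$. Since $X=\eta_++\eta_-$ and $X^2+H^2=2(\eta_+\eta_-+\eta_-\eta_+)$, we obtain
$$
Xv_k=\tfrac k2(v_{k+1}-v_{k-1}),\qquad\Delta v_k=-2k^2v_k.
$$

Let $x=1/(2\varepsilon)$ and $b_k=2I_k(x)/I_0(x)$. Then $b_0=2$, and the Bessel recurrence reads $b_{k-1}-b_{k+1}=4\varepsilon kb_k$. The $b_k$ decay superexponentially, so $u=\sum_{k\ge1}b_kv_k/k$ is smooth. It has mean zero, and the recurrence gives $-(X+\varepsilon\Delta)u=v$. Hence $F_\varepsilon(0;v,\bar v)=\int\bar vu=b_1$. As $\int vu=0$, this equals the Green–Kubo expression $2\int\operatorname{Re}v\operatorname{Re}u$ for $\sigma^2$.

The resonance at $0$ is simple, volume is stationary and $\int v=0$. So $F_\varepsilon$ is holomorphic inside a small circle about $0$, and Cauchy's formula and Theorem 2 give $\sigma^2\in\mathcal G(S_{\theta,R})$.

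The ratio $y=I_1/I_0$ tends to $1$ as $x\to\infty$ and satisfies $dy/dx=1-y/x-y^2$. Writing $y=1-q(\varepsilon)$, we get
$$
q=\varepsilon+\varepsilon^2q'-\varepsilon q+\tfrac12q^2 .
$$
Expansions on sectors may be differentiated, so the coefficients of $q$ satisfy
$$
q_1=1,\qquad q_{n+1}=(n-1)q_n+\tfrac12\sum_{j=1}^nq_jq_{n+1-j}.
$$
They are all positive, $q_2=\frac12$, and $q_{n+1}\ge nq_n$ for $n\ge2$. Thus $q_n\ge(n-1)!/2$. The Borel transform of $q$ has positive coefficients and a finite positive radius of convergence. By Pringsheim's theorem it is singular at a point of the positive axis. This proves Theorem 4. ∎

## 5. Proofs of results

We first give three general lemmas, on uniform resolvent bounds, on the formal resolvent, and on the passage from resolvents to eigenvalues. We apply them to cone maps, expanding maps and repellers. Flows need a separate argument, and the proof of divergence comes last. Constants $C$ and $c$ may change from line to line, but never depend on $\varepsilon$ or on the order of an expansion.

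**Lemma 1.** *Suppose that $\mathcal L=\mathcal K+\mathcal E$ on a Banach space $\mathcal H$, with $\mathcal K$ compact and $\|\mathcal E\|\le\eta$. Suppose that $\|e^{\varepsilon\Delta}\|\le2$ on $D_R$, and that $e^{\varepsilon\Delta}\to1$ strongly as $\varepsilon\to0$ in $D_R$. Let $Z\subset\{|z|>3\eta\}$ be compact and disjoint from the spectrum of $\mathcal L$.*

*Then, after decreasing $R$, the operators $(z-e^{\varepsilon\Delta}\mathcal L)^{-1}$ are uniformly bounded on $Z\times D_R$. If $Z$ bounds a disc in $\{|z|>3\eta\}$, then $e^{\varepsilon\Delta}\mathcal L$ and $\mathcal L$ have the same number of eigenvalues in that disc.*

*Proof.* For $|z|>3\eta$ we have
$$
z-e^{\varepsilon\Delta}\mathcal L=(z-e^{\varepsilon\Delta}\mathcal E)(1-\mathcal K_\varepsilon(z)),\qquad\mathcal K_\varepsilon(z)=(z-e^{\varepsilon\Delta}\mathcal E)^{-1}e^{\varepsilon\Delta}\mathcal K.
$$
By the Neumann series, $(z-e^{\varepsilon\Delta}\mathcal E)^{-1}$ is bounded and converges strongly as $\varepsilon\to0$, locally uniformly in $z$. Since $\mathcal K$ is compact, $\mathcal K_\varepsilon\to\mathcal K_0$ in norm, uniformly on $Z$. This gives the bound. The count follows from the operator version of Rouché's theorem [8]. ∎

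We write $\mathcal L_{[n]}=\Delta^n\mathcal L/n!$ and $E_j=e^{\varepsilon\Delta}\mathcal L-\sum_{n<j}\varepsilon^n\mathcal L_{[n]}$. The estimates we need, for suitable Banach spaces $\mathcal B$ and $\mathcal H$, are
$$
\|\mathcal L_{[n]}\|_{\mathcal B\to\mathcal B}\le C^{n+1}n!, \tag{4}
$$
$$
\|E_j\|_{\mathcal B\to\mathcal H}\le C^{j+1}j!\,|\varepsilon|^j. \tag{5}
$$

**Lemma 2.** *Suppose that (4) holds and that $T_0=(z-\mathcal L)^{-1}$ is uniformly bounded on $\mathcal B$ for $z\in Z$. Put $T_n=T_0\sum_{k=1}^n\mathcal L_{[k]}T_{n-k}$ and $U_N=\sum_{n<N}\varepsilon^nT_n$. Then $\|T_n\|\le C^{n+1}n!$, and for $N\ge1$,*
$$
(z-e^{\varepsilon\Delta}\mathcal L)U_N=1-\sum_{n<N}\varepsilon^nE_{N-n}T_n. \tag{6}
$$
*If (5) holds, the last sum has norm at most $C^{N+1}N!\,|\varepsilon|^N$ from $\mathcal B$ to $\mathcal H$.*

*Proof.* For $n\ge1$, the operator $T_n$ is the sum of the $2^{n-1}$ products $T_0\mathcal L_{[k_1]}T_0\cdots\mathcal L_{[k_p]}T_0$ with $k_i\ge1$ and $\sum k_i=n$. Since $\prod k_i!\le n!$, the first bound follows. To obtain (6), expand $e^{\varepsilon\Delta}\mathcal L$ to order $N-n$ where it acts on $T_n$, and use the recursion. The last bound follows from $n!\,(N-n)!\le N!$. ∎

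**Lemma 3.** *Let $D$ be a disc or sector as in Section 2.2. Suppose that for $\varepsilon\in D$ the operator $\mathcal L_\varepsilon$ has no eigenvalue on $\gamma$ and at most $m$ inside. Suppose that for some test functions $\varphi_b,\psi_a$, $1\le a,b\le m$, the matrices*
$$
M_j(\varepsilon)=\Big(\frac1{2\pi i}\oint_\gamma z^jF_\varepsilon(z;\varphi_b,\psi_a)\,dz\Big)_{a,b}\qquad(j=0,1)
$$
*lie in $\mathcal G(D)$, with $M_0(\varepsilon)\to I$. Then the conclusion of Theorem 1(b) holds on $D$, after decreasing $R$.*

*Proof.* Let $\Pi_\varepsilon$ be the Riesz projection for $\gamma$. For small $\varepsilon$ the matrix $M_0$ is invertible, so $\Pi_\varepsilon$ has rank $m$ and the $\Pi_\varepsilon\varphi_b$ are a basis of its range. In this basis $\mathcal L_\varepsilon$ has matrix $M_0^{-1}M_1$. Apply Lemma 8 of the appendix to the coefficients of its characteristic polynomial. ∎

For cone maps, we start from the Fourier matrix of $\mathcal L$ in the basis $e_k(y)=e^{2\pi ik\cdot y}$:
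$$
L_{jk}=\int w(y)\,e^{2\pi i(k\cdot y-j\cdot f(y))}\,dy .
$$
The contour shift below is a several-variable version of the one in [20, Lemma 1(c)].

**Lemma 4.** *In class (C), for every sufficiently small $\delta>0$ there are $C,c>0$ with*
$$
e^{\delta(G(j)-G(k))}|L_{jk}|\le Ce^{-c(|j|+|k|)}.
$$

*Proof.* Write $(j,k)=n(\hat\jmath,\hat k)$ with $|\hat\jmath|+|\hat k|=1$. By (C) and compactness there is $a>0$ such that $G(\hat\jmath)-G(\hat k)\le-2a$ whenever $\hat k=Df(y)^T\hat\jmath$ for some $y$.

If $G(\hat\jmath)-G(\hat k)<-a$, the bound $|L_{jk}|\le\sup|w|$ suffices. On the remaining compact set of directions, the vector field $\xi(y)=\hat k-Df(y)^T\hat\jmath$ satisfies $|\xi(y)|\ge b>0$ uniformly. By Stokes' theorem we may move the torus of integration to $y+i\tau\xi(y)$. For a small fixed $\tau>0$, the imaginary part of $\hat k\cdot y-\hat\jmath\cdot f(y)$ becomes $\tau|\xi|^2+O(\tau^2)\ge\tau b^2/2$. Hence $|L_{jk}|\le Ce^{-\pi\tau b^2n}$, which absorbs the weight when $\delta$ is small. ∎

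*Proof of Theorem 1 in class (C).* Let $\mathcal B=\mathcal H$ be the Hilbert space with orthonormal basis $e^{-\delta G(k)}e_k$. We take $\delta$ so small that the test functions satisfy $\varphi\in\mathcal H$ and $\psi\in\mathcal H^*$. For $\operatorname{Re}\varepsilon\ge0$ the heat operator is a diagonal contraction.

A trace norm is at most the sum of the absolute values of the matrix entries, so Lemma 4 gives
$$
\|\mathcal L_{[n]}\|_{\rm tr}\le\frac C{n!}\sum_{j,k}(4\pi^2|j|^2)^ne^{-c(|j|+|k|)}\le\frac{C^{n+1}(2n)!}{n!}.
$$
This proves (4). Together with the inequality
$$
\Big|e^{-\zeta}-\sum_{n<j}\frac{(-\zeta)^n}{n!}\Big|\le\frac{|\zeta|^j}{j!}\qquad(\operatorname{Re}\zeta\ge0), \tag{7}
$$
it also proves (5), in trace norm and on all of $D_\infty$.

Fourier truncations converge in both $\mathcal H$ and $L^2$, so the two actions of $\mathcal L_\varepsilon$ agree on $\mathcal H\cap L^2$. By the Neumann series and meromorphic continuation, $F_\varepsilon$ may be computed in $\mathcal H$. Trigonometric polynomials are dense in both spaces and their duals. Hence the nonzero eigenvalues on $\mathcal H$, with multiplicity, are the $L^2$ eigenvalues when $\operatorname{Re}\varepsilon>0$ and the resonances when $\varepsilon=0$.

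Lemma 1 applies with $\mathcal E=0$. Multiplying (6) by the uniformly bounded operator $(z-\mathcal L_\varepsilon)^{-1}$ gives (a). The count in Lemma 1, with Lemma 3, gives (b). Finally, $\det(1-z\,\cdot)$ is entire and bounded on bounded sets of trace class operators, so Lemma 8 gives (c). ∎

We treat classes (E) and (R) together, writing $\Lambda=M$ in class (E). If $g$ is the given metric, put $g'=\sum_{j<n_0}(f^j)^*g$. The inverse branches of $f$ near $\Lambda$ contract $g'$ by a factor $\kappa<1$. In class (R) we modify $g'$ away from $\Lambda$ so that it is Euclidean outside a compact set.

For an integer $s\ge1$, let $\mathcal H$ be the Sobolev space $H^s$ with the equivalent norm
$$
\|u\|_{\mathcal H}^2=\int\big(|\nabla^su|_{g'}^2+|u|^2\big)=\langle Bu,u\rangle_{L^2}.
$$
Here $B$ is a symmetric differential operator of order $2s$ with positive principal symbol. This norm suits $\mathcal L$, but $B$ need not commute with $\Delta$. The next lemma is where the disc $D_R$ arises.

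**Lemma 5.** *For $\varepsilon\in D_R$ we have $\|e^{\varepsilon\Delta}\|_{\mathcal H\to\mathcal H}\le e^{C_sR}$.*

*Proof.* Let $u=e^{t\varepsilon\Delta}u_0$, with $u_0$ smooth and compactly supported. Then
$$
\frac d{dt}\|u\|_{\mathcal H}^2=\operatorname{Re}\varepsilon\,\langle(B\Delta+\Delta B)u,u\rangle+i\operatorname{Im}\varepsilon\,\langle[B,\Delta]u,u\rangle.
$$
By Gårding's inequality, the first inner product is at most $-c\|u\|_{H^{s+1}}^2+C\|u\|_{H^s}^2$. The commutator has order $2s+1$, so the second is at most $C\|u\|_{H^{s+1}}\|u\|_{H^s}$ in modulus. Completing the square gives
$$
\frac d{dt}\|u\|_{\mathcal H}^2\le C\Big(\operatorname{Re}\varepsilon+\frac{|\varepsilon|^2}{\operatorname{Re}\varepsilon}\Big)\|u\|_{\mathcal H}^2.
$$
Both terms in the bracket are less than $R$ on $D_R$. Integrate over $0\le t\le1$. ∎

The corresponding facts about $\mathcal L$ are standard; the gain of analyticity goes back to Ruelle [17]. Let $\Omega_r$ be the union of the complex $g'$-balls of radius $r$ about points of $\Lambda$. Fix $\kappa'\in(\kappa,1)$, and let $\mathcal B$ be the space of bounded holomorphic functions on $\Omega_{\kappa'r}$.

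**Lemma 6.** *On $\mathcal H$ we have $\mathcal L=\mathcal K+\mathcal E$, with $\mathcal K$ compact and $\|\mathcal E\|\le C_0\kappa^s$, where $C_0$ is independent of $s$. For small $r$, the operator $\mathcal L$ is compact on $\mathcal B$ and satisfies (4).*

*Proof.* In $\nabla^s\mathcal Lu$, the term containing $\nabla^su$ carries $s$ factors of the derivative of an inverse branch. The transfer operator with weight $|w|$ is bounded on $L^2$. Therefore
$$
\|\mathcal Lu\|_{\mathcal H}\le\tfrac12C_0\kappa^s\|u\|_{\mathcal H}+C_s\|u\|_{H^{s-1}},
$$
where in class (R) the last norm is taken over a fixed ball. By Rellich's theorem there is a finite-rank orthogonal projection $P$ on $\mathcal H$ such that the last term is at most $\frac12C_0\kappa^s\|u\|_{\mathcal H}$ on $\ker P$. Take $\mathcal K=\mathcal LP$.

For small $r$, the inverse branches that contribute to $\mathcal L$ near $\Lambda$ map $\Omega_r$ into $\Omega_{\kappa'r}$. So $\mathcal L$ maps $\mathcal B$ boundedly to $H^\infty(\Omega_r)$, and it is compact on $\mathcal B$ by Montel's theorem. Applying Cauchy's estimate on $n$ nested neighbourhoods shows that $\Delta^n:H^\infty(\Omega_r)\to\mathcal B$ has norm at most $(Cn)^{2n}$. This gives (4). ∎

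*Proof of Theorem 1 in class (E).* Choose $s$ with $3C_0\kappa^s<\min_Z|z|$, and $r$ so small that $\varphi\in\mathcal B$. Analytic functions are dense in $\mathcal H$ and its dual, so the spectrum of $\mathcal L$ in $|z|>C_0\kappa^s$ consists of the resonances. Lemmas 5 and 6 supply the hypotheses of Lemma 1 for small $R$.

For $z\in Z$ the operator $z-\mathcal L$ is injective on $\mathcal B\subset\mathcal H$, and hence invertible there by compactness. The spectral theorem for $\Delta$ and (7) give $\|E_ju\|_{\mathcal H}\le C|\varepsilon|^j\|\mathcal L_{[j]}u\|_{\mathcal H}$, which proves (5). Since $\mathcal L_\varepsilon$ is smoothing, its nonzero eigenvalues on $\mathcal H$ and $L^2$ agree. Parts (a) and (b) now follow from Lemmas 1–3 as before. ∎

*Proof of Theorem 2 in class (R).* Let $\varepsilon\in S_{\theta,R}$, which lies in $D_{R/\cos\theta}$. Call an operator on $\mathcal H$ *tempered* if its norm is $O(|\varepsilon|^{-p})$ for some $p$, and *negligible* if its norm is $O(e^{-c/|\varepsilon|})$. The operator $\mathcal L_\varepsilon$ is compact and tempered, because $f_*(1_Uu)$ is a finite measure supported in a fixed compact set.

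Choose $s$ large, and choose $\gamma$ to avoid the spectra of $\mathcal L$ on $\mathcal H$ and $\mathcal B$. By Lemmas 1, 5 and 6, the operator $e^{\varepsilon\Delta}\mathcal L=\mathcal L_\varepsilon\chi$ has a uniformly bounded resolvent on $\gamma$ and $m$ eigenvalues inside.

*Escape.* Let $b$ be a smooth function that vanishes near $\Lambda$ and equals $1$ outside a compact set. Orbits starting in $\operatorname{supp}b$ leave $\overline U$ within a bounded time, and avoid a neighbourhood $W$ of $\Lambda$ until then. By compactness, so do pseudo-orbits with sufficiently small jumps. The part of the heat kernel responsible for larger jumps is exponentially small, with all its derivatives. Hence there is $n$ such that
$$
\mathcal L_\varepsilon^nb\ \text{ and }\ \psi\mathcal L_\varepsilon^jb\ \text{ are negligible for }0\le j<n\text{ and }\psi\in C_c^\infty(W). \tag{8}
$$

Take $b=1-\chi$ and $Y=\sum_{j=1}^{n-1}z^{-j}\mathcal L_\varepsilon^jb$. Then
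$$
(z-\mathcal L_\varepsilon)(1+Y)=z-\mathcal L_\varepsilon\chi-z^{1-n}\mathcal L_\varepsilon^nb.
$$
For small $\varepsilon$ the right side is invertible on $\gamma$. As $z-\mathcal L_\varepsilon$ is Fredholm of index zero, it has a tempered inverse there. Multiplicities of zeros add under products [8], so $\mathcal L_\varepsilon$ has at most $m$ eigenvalues inside $\gamma$. Expanding the resolvent to $n$ terms and using (8) now shows that $\psi(z-\mathcal L_\varepsilon)^{-1}b$ is negligible for every $b$ and $\psi$ as in (8).

*Local expansion.* Fix a smooth cutoff $\chi_1$, equal to $1$ near $\Lambda$ and compactly supported in $\Omega_{\kappa'r}\cap\{\chi=1\}$. For $u\in\mathcal B$, the function $h=\mathcal L(\chi_1u)$ is smooth and compactly supported, and agrees near $\Lambda$ with the holomorphic function $\mathcal Lu$.

We claim that $|e^{\varepsilon\Delta}h|\le C\|u\|_{\mathcal B}$ on a fixed complex neighbourhood of $\Lambda$. To evaluate the heat integral at $x+iy$, move the integration variable $p$ to $p+iy\zeta(p)$. Here $\zeta$ is a cutoff equal to $1$ for $|p-x|\le\delta$ and supported where $h$ is analytic. If $|y|/\delta$ is small in terms of $\theta$, then
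$$
\operatorname{Re}\frac{(x-p+iy(1-\zeta))^2}{\varepsilon}\ge\frac{c|x-p|^2}{|\varepsilon|},
$$
which proves the claim.

Cauchy's estimate now bounds $\Delta^je^{\varepsilon\Delta}h$ in $C^s$ near $\Lambda$ by $C^{j+1}(2j)!\,\|u\|_{\mathcal B}$. By Taylor's formula in $\varepsilon$, the bound (5) holds for the operators
$$
u\mapsto\chi_2\Big(\mathcal L_\varepsilon(\chi_1u)-\sum_{n<j}\varepsilon^n\mathcal L_{[n]}u\Big),
$$
where $\chi_2$ equals $1$ near $\Lambda$ and has sufficiently small support.

*Conclusion.* Let $\varphi\in\mathcal H$ be entire, and put $g_N=(z-\mathcal L_\varepsilon)(\chi_1U_N\varphi)-\varphi$. The calculation in Lemma 2 gives $\|\chi_2g_N\|\le C^{N+1}N!\,|\varepsilon|^N$. Also
$$
\|g_N\|\le|\varepsilon|^{-p}\sum_{n<N}C^{n+1}n!\,|\varepsilon|^n.
$$
Take $W$ from (8) for $b=1-\chi_2$, and let $\psi\in C_c^\infty(W)$. Apply $\psi(z-\mathcal L_\varepsilon)^{-1}$ to $g_N=\chi_2g_N+bg_N$. Using $e^{-c/|\varepsilon|}\le C^kk!\,|\varepsilon|^k$ with $k=N-n$ for the second term, we obtain
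$$
\Big|F_\varepsilon(z)-\int\psi\,U_N\varphi\Big|\le C^{N+1}N!\,|\varepsilon|^{N-p}
$$
for a fixed integer $p$. Replacing $N$ by $N+p$ and estimating the $p$ extra terms of the series gives (2). The same argument at $\varepsilon=0$, with $\mathcal L$ in place of $\mathcal L_\varepsilon$, identifies the constant term as $F_0$.

Let $\Pi$ be the Riesz projection of $\mathcal L$ on $\mathcal H$. Choose Hermite functions $\varphi_b$ such that the $\Pi\varphi_b$ are a basis of its range. An element of this range that vanishes on $W$ is annihilated by a power of $\mathcal L$, and so is zero. Hence there are $\psi_a\in C_c^\infty(W)$ dual to the $\Pi\varphi_b$. Lemma 3 finishes the proof. ∎

We turn to flows. Let $M_r=\{\exp_x(iv):|v|<r\}$ be the Grauert tube, and let $\mathcal O_r=H^\infty(M_r)$. Using an analytic embedding of $M$, fix analytic vector fields $W_1,\dots,W_p$ that generate all analytic vector fields over the analytic functions. We write differential operators as sums of words in the $W_j$ with function coefficients. The following statement collects what we use from [11, Chapters 2 and 3], in the case of Gevrey index one.

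**Proposition 1** (Guedes Bonthonneau–Jézéquel). *Let $X$ be an analytic Anosov vector field, let $\theta<\pi/2$, and let $r>0$ be small. There are Hilbert spaces $\mathcal H^k$, $k\in\mathbb Z$, of analytic functionals, with compact inclusions $\mathcal H^{k+1}\subset\mathcal H^k$, such that:*

*(i) $\mathcal O_r$ embeds continuously in $\mathcal H^k$, and $\mathcal O_{2r}$ is dense. Integration against elements of $\mathcal O_{2r}$ is continuous on $\mathcal H^k$ and separates points.*

*(ii) A differential operator of order $j$ with coefficients in $\mathcal O_r$ maps $\mathcal H^{k+j}$ to $\mathcal H^k$, with norm at most $C_{j,k}$ times the largest norm of a coefficient.*

*(iii) The inner product of $\mathcal H^0$ extends continuously to $\mathcal H^{-1}\times\mathcal H^1$. For $u\in\mathcal H^1$ and $|\alpha|\le\theta$,*
$$
\operatorname{Re}\langle Xu,u\rangle_0\le C\|u\|_0^2,\qquad\operatorname{Re}\big(e^{i\alpha}\langle\Delta u,u\rangle_0\big)\le-c\|u\|_1^2+C\|u\|_0^2.
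$$

*(iv) $\{u\in\mathcal H^0:Xu\in\mathcal H^0\}=\mathcal H^1$. The spectrum of $X$ with this domain is the set of resonances, and its resolvent gives the continuation of $F_0$.*

The norms are weighted $L^2$ norms of an FBI transform on a complex deformation of $T^*M$ of small size $\tau$. The second inequality in (iii) is the multiplication formula of [11] applied to $\Delta$. That formula expresses $\langle\Delta u,u\rangle_0$, up to lower-order terms, as an integral of the principal symbol over the deformation. There the symbol is $-|\xi|^2+O(\tau\langle\xi\rangle^2)$, so it suffices to take $\tau$ small in terms of $\theta$.

For the rest of the flow argument, $r$ is so small that all the analytic data extend to $M_{3r}$. We write $T=(z-X)^{-1}$, which is bounded from $\mathcal H^0$ to $\mathcal H^1$ uniformly for $z\in Z$.

**Lemma 7.** *For $\varphi\in\mathcal O_{2r}$ we have $\|(\Delta T)^n\varphi\|_0\le C^{n+1}n!$, uniformly for $z\in Z$.*

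*Proof.* For a word $I=(i_1,\dots,i_k)$ put $W^I=W_{i_1}\cdots W_{i_k}$, and define
$$
N_\sigma^j(u)=\sum_{k\ge0}\frac{\sigma^k}{k!}\max_{|I|=k}\|W^Iu\|_j\qquad(j=0,1).
$$
Cauchy's estimates give $N^0_\sigma(\varphi)<\infty$ for small $\sigma$.

Let $Y$ be a fixed analytic operator of order one. Leibniz's rule reads
$$
W^IY=\sum_{J\subset I}(\operatorname{ad}^JY)\,W^{I\setminus J},
$$
where $J$ runs over subwords and $\operatorname{ad}^J$ is the corresponding iterated commutator. If $|J|=l$, then $\operatorname{ad}^JY$ has order one. Applying Cauchy's estimate $l$ times between $M_{2r}$ and $M_r$ bounds its coefficients by $C^{l+1}l!$. By (ii), for small $\sigma$,
$$
N^0_\sigma(Yu)\le CN^1_\sigma(u). \tag{9}
$$

Now let $u=Th$ with $N^0_\sigma(h)<\infty$. Then
$$
(z-X)W^Iu=W^Ih+\sum_{\emptyset\ne J\subset I}(\operatorname{ad}^JX)\,W^{I\setminus J}u.
$$
By (iv) and induction on $|I|$, each $W^Iu$ lies in $\mathcal H^1$. The numbers $d_k=\max_{|I|=k}\|W^Iu\|_1$ satisfy
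$$
d_k\le C\max_{|I|=k}\|W^Ih\|_0+\sum_{l=1}^k\binom klC^{l+1}l!\,d_{k-l}.
$$
Multiply by $\sigma^k/k!$ and sum over $k\le K$. For $\sigma\le\sigma_0$, with $\sigma_0\le1$ small, we have $\sum_{l\ge1}C^{l+1}\sigma^l\le\frac12$, so the last term can be absorbed on the left. Letting $K\to\infty$ gives
$$
N^1_\sigma(Th)\le CN^0_\sigma(h). \tag{10}
$$

For $\sigma'<\sigma$, the inequality $(k+1)\sigma'^k(\sigma-\sigma')\le\sigma^{k+1}$ gives $N^0_{\sigma'}(W_ju)\le N^0_\sigma(u)/(\sigma-\sigma')$. Write $\Delta=Y_0+\sum W_jY_j$ with analytic operators $Y_j$ of order one. Then (9) and (10) yield
$$
N^0_{\sigma'}(\Delta Th)\le\frac C{\sigma-\sigma'}N^0_\sigma(h).
$$
Applying this $n$ times, with steps $\sigma_0/n$, proves the lemma. ∎

*Proof of Theorem 2 in class (F).* Let $\varepsilon\in S_{\theta,1}$, and let $z_0$ be large and real. By (ii) and (iii), the form $a(u,v)=\langle(z_0-X-\varepsilon\Delta)u,v\rangle_0$ is bounded on $\mathcal H^1$, and
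$$
\operatorname{Re}a(u,u)\ge\|u\|_0^2+c|\varepsilon|\,\|u\|_1^2.
$$
By the Lax–Milgram theorem it realises $\mathcal L_\varepsilon$ as a closed operator on $\mathcal H^0$ with compact resolvent.

For $h\in\mathcal H^0$ put $u_0=(z_0-X)^{-1}h$ and $v=(z_0-\mathcal L_\varepsilon)^{-1}h-u_0$. Then $a(v,v)=\varepsilon\langle\Delta u_0,v\rangle_0$, so
$$
\|v\|_0^2+c|\varepsilon|\,\|v\|_1^2\le C|\varepsilon|\,\|h\|_0\|v\|_1 .
$$
It follows that $\|v\|_0\le C|\varepsilon|^{1/2}\|h\|_0$, so $\mathcal L_\varepsilon\to X$ in the norm resolvent sense. For small $R$, the resolvent of $\mathcal L_\varepsilon$ is therefore uniformly bounded on $Z\times S_{\theta,R}$, and the Riesz projection for $\gamma$ has rank $m$.

We next compare this realisation with the one on $L^2$. Let $\varphi\in\mathcal O_{2r}$ and let $z$ be large and real. The $L^2$ solution of $(z-\mathcal L_\varepsilon)u=\varphi$ is analytic by elliptic regularity. By Zerner's theorem [21], a holomorphic solution extends across any $C^1$ real hypersurface that is non-characteristic and across which the equation extends. For small $r$, each $\partial M_\rho$ with $\rho<2r$ is non-characteristic for $\Delta$, since its complex conormal direction is close to a purely imaginary one. So $u$ extends to $M_{2r}$ and is also the solution in $\mathcal H^0$. Hence both realisations give the same $F_\varepsilon$. By density they have the same eigenvalues, with multiplicity.

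Finally, if $h$ and $\Delta Th$ lie in $\mathcal H^0$, then $(z-\mathcal L_\varepsilon)Th=h-\varepsilon\Delta Th$. Iterating gives
$$
(z-\mathcal L_\varepsilon)^{-1}\varphi=\sum_{n<N}\varepsilon^nT(\Delta T)^n\varphi+\varepsilon^N(z-\mathcal L_\varepsilon)^{-1}(\Delta T)^N\varphi.
$$
Lemma 7 now gives (a), and Lemma 3 gives (b). ∎

*Proof of Corollary 1.* The resonance $1$ for maps, or $0$ for flows, is simple [2, 9]. The average $\mu_\varepsilon(A)$ equals $(2\pi i)^{-1}\oint F_\varepsilon\,dz$ over a small circle about it, with $(\varphi,\psi)=(1,A)$ for maps and $(A,1)$ for flows. Apply part (a) of Theorem 1 or 2. ∎

*Proof of Theorem 3.* Write $\mu_\varepsilon(A)\sim\sum\mu_n(A)\varepsilon^n$. The functional $\mu_n$ is given by pairing with $(2\pi i)^{-1}\oint T_n1\,dz\in\mathcal H$, so it is continuous on $\mathcal A_r$. (In class (C) we take the parameter in Lemma 4 sufficiently small.)

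Suppose that for every $\delta>0$ there is $K_\delta$ with $\|\mu_n\|\le K_\delta\delta^nn!$ for all $n$. Stationarity gives
$$
\mu_\varepsilon(e_k)=e^{-4\pi^2|k|^2\varepsilon}\mu_\varepsilon(e_k\circ f),
$$
and the same identity holds between the formal series. Both $e_k$ and $e_k\circ f$ are bounded by $e^{C|k|}$ on the strip, with $C$ independent of $\delta$. By Lemma 9 of the appendix,
$$
|\mu_0(e_k)|\le12K_\delta\exp\Big(C|k|-\frac{2\pi|k|}{132\sqrt\delta}\Big)\qquad(k\ne0,\ \delta\le1).
$$
Since $\delta$ is arbitrary, $\mu_0$ has an entire density, contrary to hypothesis. Thus $\|\mu_n\|/(\delta^nn!)$ is unbounded for some $\delta$, and the Banach–Steinhaus theorem gives (a).

Fix such an $A$ and take $w=e^{tA}$. With spaces chosen for this $A$, the bounds (4) and (5) hold uniformly for complex $|t|\le1$. Also $\mathcal L$ changes by $O(|t|)$ on both $\mathcal B$ and $\mathcal H$, so the resolvent bounds persist for $|t|\le t_0$. The proof of Theorem 1 then shows that the eigenvalue $\lambda(\varepsilon,t)$ near $1$ satisfies (2) uniformly in $t$. Its coefficients $\lambda_n(t)$ are holomorphic. Since $\partial_t\lambda(\varepsilon,0)=\mu_\varepsilon(A)$, we have $\lambda_n'(0)=\mu_n(A)$.

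The functions $n^{-1}\log(|\lambda_n(t)|/n!)$ are subharmonic and uniformly bounded above on $|t|<t_0$. Suppose that they tend to $-\infty$ on a real set of positive measure. By Egorov's theorem they do so uniformly on a compact subset of positive measure. By the two-constants theorem they then do so locally uniformly in the disc. Cauchy's estimate gives $(|\mu_n(A)|/n!)^{1/n}\to0$, contradicting (a). This proves (b). ∎

## Appendix A. Two lemmas on Gevrey series

The first lemma is standard. We include a proof because our domains are not all sectors.

**Lemma 8.** *Let $h\in\mathcal G(D)$ have constant term $a_0$, and let $\Phi$ be a map between Banach spaces that is holomorphic near $a_0$. If $\Phi\circ h$ is defined, holomorphic and bounded on $D$, then it lies in $\mathcal G(D)$.*

*Proof.* Choose a ball about $a_0$ on which $\Phi$ is Lipschitz and bounded. Let $K$ bound both $\Phi$ on this ball and $\Phi\circ h$ on $D$. For $N\ge1$ put $h_N=\sum_{n<N}a_n\varepsilon^n$ and $\rho=c/N$. If $c$ is small, then $h$ and $h_N$ take values in the ball for $|\varepsilon|\le\rho$.

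The Taylor coefficients $b_n$, $n<N$, of $\Phi\circ h_N$ do not depend on $N$, and $\|b_n\|\le K\rho^{-n}$. For $|\varepsilon|\le\rho$, the Lipschitz bound and Schwarz's lemma give
$$
\Big\|\Phi(h(\varepsilon))-\sum_{n<N}b_n\varepsilon^n\Big\|\le C^{N+1}N!\,|\varepsilon|^N+(N+1)K(|\varepsilon|/\rho)^N.
$$
For $|\varepsilon|>\rho$ the same bound follows by estimating each term separately. Finally, $\rho^{-N}\le(e/c)^NN!$. ∎

**Lemma 9.** *Suppose that $\sum a_n\varepsilon^n=e^{-\nu\varepsilon}\sum b_n\varepsilon^n$ as formal series, where $|a_n|,|b_n|\le K\delta^nn!$ and $\nu\ge\delta>0$. Then*
$$
|a_0|\le6K\exp\Big(-\tfrac1{132}\sqrt{\nu/\delta}\Big).
$$

*Proof.* Put $N=\lceil\sqrt{\nu/\delta}\,\rceil$ and $\rho=1/(2\delta N)$, so that $N/8\le\nu\rho\le N/2$. Let $P$ and $Q$ be the truncations of the two series to degrees below $N$. Both are bounded by $2K$ on $|\varepsilon|\le\rho$.

The function $P-e^{-\nu\varepsilon}Q$ vanishes to order $N$ at $0$ and is bounded by $4Ke^{N/2}$ on $|\varepsilon|=\rho$. By Schwarz's lemma it is at most $4Ke^{-N/2}$ on the circle $|\varepsilon|=\rho/e$. On the third of this circle where $|\arg\varepsilon|\le\pi/3$, we have $\operatorname{Re}\nu\varepsilon\ge N/(16e)\ge N/44$, and so $|P|\le6Ke^{-N/44}$. Since $\log|P|$ is subharmonic, averaging over the circle gives $|a_0|=|P(0)|\le6Ke^{-N/132}$. ∎
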